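\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dia}{\hfill$\Diamond$}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
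\allowdisplaybreaks

\title[Evans Functions and Regularized Determinants]
{Evans Functions and Regularized Fredholm Determinants\\
in All Schatten Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a first-order system $y'=(A+R)y$ on the real line we construct
matrix-valued Jost solutions normalized by the asymptotics of a single
determinant. We prove that the resulting Evans function equals the
regularized Fredholm determinant ${\det}_p(I+K)$ of the associated
Birman--Schwinger operator whenever $K$ lies in the Schatten class
$\cB_p$, $p\in\bbN$. The only further assumption is a square
integrability condition, which can be met by passing to the minimal part
of the system. In particular, the formula of Gesztesy, Latushkin, and
Makarov holds for all integrable $R$, without any weight. Under an
exponential dichotomy it extends to $R\in\ell^p(L^1)$ for every integer
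$p\ge2$, and this class is sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper is concerned with a pair of $d\times d$ linear systems with
locally integrable coefficients,
\begin{align}
y'(x)&=A(x)y(x),\quad x\in\bbR,\label{unp}\\
y'(x)&=(A(x)+R(x))y(x),\quad x\in\bbR.\label{per}
\end{align}
Let $\Phi$ be the fundamental matrix of \eqref{unp} with $\Phi(0)=I_d$,
and let $Q$ be a projection in $\bbC^d$. These data define a Green's
function for \eqref{unp}. Sandwiching it between the two factors of
$R=R_\ell R_r$ gives a Birman--Schwinger operator $K$, see \eqref{K}.
Gesztesy, Latushkin, and Makarov \cite{GLM} proved the identity
\begin{equation}\label{glm}
{\det}_2(I+K)=e^{\Theta}\det(Y_+(0)+Y_-(0)),
\end{equation}
where $Y_\pm$ are built from matrix-valued Jost solutions of \eqref{per},
the determinant on the right is an Evans function, and
\begin{equation}\label{Theta}
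\Theta=\int_0^\infty dx\,\tr\big(\Phi Q\Phi^{-1}R\big)
-\int_{-\infty}^0dx\,\tr\big(\Phi(I_d-Q)\Phi^{-1}R\big).
\end{equation}
Their principal result \cite[Theorem 7.8]{GLM} requires an exponential
dichotomy and $\|R\|\in L^1(\bbR;e^{\beta|x|}dx)$, where $\beta>0$ exceeds
a threshold determined by Bohl and Lyapunov exponents. For constant $A$
the weight becomes $(1+|x|)^{2\nu}$, where $\nu+1$ is the size of the
largest Jordan block \cite[Theorem 8.3]{GLM}. The left-hand side of
\eqref{glm} exists under much weaker conditions, and our purpose is to
identify it with an Evans function whenever it exists.

Our results fall into three groups:

$\bullet$ First, for every $p\in\bbN$ we define Jost solutions $Y_\pm$
\emph{of order $p$}. If $K\in\cB_p$, we show that they exist, that they
are unique up to a constant factor of determinant one, and that
\begin{equation}\label{main}
{\det}_p(I+K)=\det(Y_+(0)+Y_-(0))
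\end{equation}
(Theorem \ref{tmain}). We assume no dichotomy, no exponential splitting,
and no rate of decay of $R$. The one auxiliary condition, \eqref{adm},
holds automatically if, for instance, $R(x)$ is invertible on a set of
positive measure. In general it is achieved by discarding the part of the
system that does not contribute to $K$ (Theorem \ref{tmin}). If $K$ is
merely compact, a limit formula replaces \eqref{main}
(Theorem \ref{tcomp}).

$\bullet$ Second, we apply this to equations with a dichotomy
(Theorem \ref{tdich}). Formula \eqref{glm} holds for all
$\|R\|\in L^1(\bbR)$, even if the dichotomy is only bounded. If the
dichotomy is exponential, \eqref{main} holds as soon as
\begin{equation}\label{lp}
\sum_{l\in\bbZ}\bigg(\int_l^{l+1}dx\,\|R(x)\|\bigg)^p<\infty,
\quad p\ge2.
\end{equation}
Thus every perturbation of size $O((1+|x|)^{-\delta})$, $\delta>0$, is
covered. Whenever the generalized Jost solutions of
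\cite[Definition 7.2]{GLM} exist, they combine into Jost solutions of
order one (Theorem \ref{tglm}). So the Evans function used here extends
the one in \cite{GLM}.

$\bullet$ Third, we show that these ranges cannot be enlarged. For
nonnegative $K$ and $p\ge2$, Jost solutions of order $p$ exist only if
$K\in\cB_p$ (Theorem \ref{tconv}). For $R=\rho I_d$, $\rho\ge0$, the
inclusion $K\in\cB_p$ is equivalent to \eqref{lp} (Lemma \ref{lSch}).

Identities of this kind begin with Jost and Pais \cite{JP}. The reduction
of determinants of semi-separable kernels to finite dimensions is
developed in \cite{GKa}, \cite[Ch.\ XIII]{GGK}, and \cite{GM}, with
operator-valued versions in \cite{CGPST}, \cite{GN}. There all factors of
the kernel are square integrable on the whole interval. On the line, and
under an exponential dichotomy, this amounts in general to an exponential
weight on $R$. Kapitula and Sandstede \cite{KS} treat the Schr\"odinger
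equation, and \"Ostensson and Yafaev \cite{OY} treat scalar operators of
arbitrary order with short-range coefficients. Karambal and Malham
\cite{KM} treat systems with trace class $K$ and bounded continuous $R$
in a polynomially weighted $L^1$-space. Extensions to partial
differential equations appear in \cite{GLZ}, \cite{LP}, and the recent
numerical work \cite{GZL} relies on \eqref{glm} for exponentially decaying
pulses. For long-range scalar problems, regularized determinants were
studied by Koplienko \cite{Ko} and, for Jacobi matrices, by Damanik and
Simon \cite{DS}. We know of no earlier result for general systems that
covers unweighted integrable perturbations or the classes \eqref{lp}.

Here is the idea. The weights in \cite{GLM} serve to make individual
solutions of \eqref{per} asymptotic to solutions of \eqref{unp}. For that
purpose they cannot be dropped, see \cite[Example 3.6]{GLM} and
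Example \ref{eJordan}. An Evans function, however, depends only on a
subspace of solutions at each end and on a volume element in it. This
point of view underlies the use of exterior powers in \cite{AGJ},
\cite{BC}. We therefore normalize only the volume element. For slowly
decaying $R$ the normalization includes exponential corrections like
those in the asymptotic theory of Hartman and Wintner \cite{HW} and
Harris and Lutz \cite{HL}. As in \cite{GLM}, we then truncate $R$. The
main point is Lemma \ref{lkey}. The matrix which compares the truncated
and the untruncated problem need not be close to the identity, but its
\emph{eigenvalues} tend to one, for the sole reason that $K$ is compact.

Section \ref{s2} collects the facts on $K$ that we need. Jost solutions
are constructed in Section \ref{s3}, and \eqref{main} is proved in
Section \ref{s4}. Section \ref{s5} removes the auxiliary condition.
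Dichotomies are the subject of Section \ref{s6}, and Section \ref{s7}
compares our Evans function with earlier ones. Appendix \ref{sA} proves
the known formula for a bounded interval. Results of \cite{GLM} are
quoted with the numbering of the arXiv version.

{\bf Notation:} We write $\bbR_+=[0,\infty)$ and $\bbR_-=(-\infty,0]$.
Vectors carry the Euclidean norm, and $\|\cdot\|$ is the operator norm for
matrices and operators. The Schatten classes are denoted by $\cB_p$, and
$\cB_\infty$ is the class of compact operators. Solutions of \eqref{per}
are locally absolutely continuous and defined on all of $\bbR$. We put
$Q_+=Q$, $Q_-=I_d-Q$, $X_\pm=\ran(Q_\pm)$, and $n=\dim(X_+)$. For a
$d\times d$ matrix $B$, $\Delta_\pm(B)$ is the determinant of
$Q_\pm B|_{X_\pm}\colon X_\pm\to X_\pm$. Note that
$\Delta_\pm(BC)=\Delta_\pm(B)\Delta_\pm(C)$ if $CX_\pm\subseteq X_\pm$.

\section{Preliminaries}\label{s2}

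\begin{hypothesis}\label{h0}
Let $A\in L^1_{\loc}(\bbR)^{d\times d}$ and $R=R_\ell R_r$, where
$R_\ell\in L^2_{\loc}(\bbR)^{d\times m}$ and
$R_r\in L^2_{\loc}(\bbR)^{m\times d}$ for some $m\in\bbN$. Let $Q$ be a
projection in $\bbC^d$ different from $0$ and $I_d$.
\end{hypothesis}

The standard choice is $m=d$, $R_r=|R|^{1/2}$, $R_\ell=U|R|^{1/2}$, where
$R=U|R|$ is the polar decomposition. We set
\begin{equation}
f=R_r\Phi,\quad g=\Phi^{-1}R_\ell,\quad
\theta_\pm=\tr(Q_\pm gf)=\tr\big(\Phi Q_\pm\Phi^{-1}R\big).
\end{equation}
The substitution $y=\Phi z$ turns \eqref{per} into
\begin{equation}\label{z}
z'(x)=g(x)f(x)z(x),
\end{equation}
whose propagator we denote by $T(x,x')$. The Birman--Schwinger kernel is
\begin{equation}\label{K}
K(x,x')=\begin{cases}-f(x)Q_+g(x'),&x>x',\\ f(x)Q_-g(x'),&x<x'.\end{cases}
\end{equation}
It maps compactly supported functions in $L^2(\bbR)^m$ into
$L^2_{\loc}(\bbR)^m$. We say that $K$ is bounded, or that $K\in\cB_p$, if
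this map extends to an operator on $L^2(\bbR)^m$ with that property.

\begin{hypothesis}\label{h1}
Assume Hypothesis \ref{h0}. Suppose that $K$ is compact and that, for
both choices of sign,
\begin{equation}\label{adm}
fQ_\pm\in L^2(\bbR_\pm)^{m\times d},\quad
Q_\mp g\in L^2(\bbR_\pm)^{d\times m}.
\end{equation}
\end{hypothesis}

Each function in \eqref{adm} is restricted to one half-line only. Under a
dichotomy it is the half-line on which the corresponding part of
$\Phi^{\pm1}$ is bounded. By \eqref{adm} and approximation, for every
$u\in L^2(\bbR)^m$,
\begin{equation}\label{Ku}
(Ku)(x)=-f(x)\int_{-\infty}^xdx'\,Q_+g(x')u(x')
+f(x)\int_x^\infty dx'\,Q_-g(x')u(x').
\end{equation}

We use the following standard facts, see \cite[Chs.\ III, IV]{GK},
\cite[Chs.\ 2, 3, 9]{Si}. If $B\in\cB_p$, $p\in\bbN$, has eigenvalues
$\lambda_k$, then
\begin{equation}\label{detp}
{\det}_p(I+B)=\prod_k\bigg[(1+\lambda_k)
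\exp\bigg(\sum_{j=1}^{p-1}\frac{(-\lambda_k)^j}{j}\bigg)\bigg].
\end{equation}
This function is continuous on $\cB_p$ and vanishes only if $-1$ is an
eigenvalue of $B$. If $B\in\cB_q$ and $q\le p$, then
\begin{equation}\label{detpq}
{\det}_p(I+B)={\det}_q(I+B)
\exp\bigg(\sum_{j=q}^{p-1}\frac{(-1)^j}{j}\tr(B^j)\bigg).
\end{equation}
If orthogonal projections $P_k$ converge strongly to $P$ and $B\in\cB_p$,
$1\le p\le\infty$, then $P_kB\to PB$ and $BP_k\to BP$ in $\cB_p$.

For an interval $J=(a,b)$, $-\infty\le a<b\le\infty$, let $P_J$ be
multiplication by the characteristic function of $J$, and put
$K_J=P_JKP_J$. We also regard $K_J$ as an operator on $L^2(J)^m$.

\begin{lemma}\label{lsec}
Assume Hypothesis \ref{h1}, and let $j\ge2$.\\
$(i)$ The operators $P_JK(I-P_J)$ and $(I-P_J)KP_J$ have rank at most
$d$. If $J$ is bounded, then $P_JK$ and $KP_J$ are Hilbert--Schmidt, and
hence $P_JK^jP_J\in\cB_1$.\\
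$(ii)$ The operator $\Gamma_j(J)=P_JK^jP_J-K_J^j$ has finite rank. Its
trace depends continuously on the endpoints $a,b\in[-\infty,\infty]$ of
$J$, and $\Gamma_j(\bbR)=0$.
\end{lemma}
\begin{proof}
By \eqref{Ku}, a block of $K$ between two disjoint intervals factors
through $X_+$ if it lies below the diagonal, and through $X_-$ if it lies
above. This gives the rank bounds. For bounded $J$ the kernel of $K_J$ is
square integrable, and $(i)$ follows. Next, with $P=P_J$, telescoping
gives
\[
\Gamma_j(J)=\sum_{i=1}^{j-1}(PK)^i(I-P)K^{j-i}P .
\]
Every term contains the factor $PK(I-P)$, so the rank of $\Gamma_j(J)$ is
at most $(j-1)d$. Since $K$ is compact, $P_JK^jP_J$ and $K_J^j$ are norm
continuous in the endpoints. On operators of uniformly bounded rank, norm
continuity implies continuity in $\cB_1$.
\end{proof}

For $p\ge2$ we define
\begin{equation}
\sigma_p(J)=\sum_{j=2}^{p-1}\frac{(-1)^j}{j}\tr(P_JK^jP_J),\quad
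\varepsilon_p(J)=\sum_{j=2}^{p-1}\frac{(-1)^j}{j}\tr(\Gamma_j(J)),
\end{equation}
the first for bounded $J$ and the second for all $J$. Both vanish for
$p=2$. The function $\sigma_p$ is additive over adjacent intervals. By
\eqref{detpq}, for bounded $J$,
\begin{equation}\label{p2}
{\det}_2(I+K_J)={\det}_p(I+K_J)\,e^{-\sigma_p(J)+\varepsilon_p(J)}.
\end{equation}
The normalizing exponents are $\Theta_{1,\pm}=0$ and, for $p\ge2$ and
$a<0<b$,
\begin{equation}\label{Thetap}
\begin{split}
\Theta_{p,+}(b)&=\int_0^bdx\,\theta_+(x)+\sigma_p((0,b)),\\
\Theta_{p,-}(a)&=-\int_a^0dx\,\theta_-(x)+\sigma_p((a,0)).
\end{split}
\end{equation}
They are explicit in terms of $\Phi$, $Q$, and $R$, see also
\eqref{iter}. No solution of \eqref{per} enters their definition.

\begin{remark}\label{rrefl}
Replacing $A(x)$, $R_\ell(x)$, $R_r(x)$, $Q$ by $-A(-x)$, $-R_\ell(-x)$,
$R_r(-x)$, $I_d-Q$ changes $K(x,x')$ into $K(-x,-x')$ and
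$\Theta_{p,\pm}(x)$ into $\Theta_{p,\mp}(-x)$. Every statement about
$\bbR_+$ therefore has a counterpart on $\bbR_-$, and we prove only the
former. \dia
\end{remark}

\section{Jost Solutions of Order $p$}\label{s3}

In this section we single out a space of solutions of \eqref{per} at each
end of the line and normalize a volume element in it.

\begin{definition}\label{dJost}
Assume Hypothesis \ref{h1}. Let $\cS_\pm$ be the space of all solutions
$y$ of \eqref{per} such that
\begin{equation}
R_ry\in L^2(\bbR_\pm)^m,\quad
\lim_{x\to\pm\infty}Q_\mp\Phi(x)^{-1}y(x)=0.
\end{equation}
A $d\times d$ matrix solution $Y_\pm=Y_\pm Q_\pm$ of \eqref{per} is a
\emph{frame} of $\cS_\pm$ if $c\mapsto Y_\pm(\cdot)c$ is a bijection of
$X_\pm$ onto $\cS_\pm$. For a frame we put
\[
w_\pm(x)=\Delta_\pm\big(\Phi(x)^{-1}Y_\pm(x)\big).
\]
A frame is a \emph{Jost solution of order $p$} on $\bbR_\pm$, $p\in\bbN$,
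if
\begin{equation}\label{norm}
\lim_{x\to\pm\infty}w_\pm(x)e^{-\Theta_{p,\pm}(x)}=1.
\end{equation}
Given Jost solutions $Y_\pm$ of order $p$, the \emph{Evans determinant of
order $p$} is
\begin{equation}
D_p=\det(Y_+(0)+Y_-(0)).
\end{equation}
\end{definition}

In the usual setting of Evans function theory, $\cS_\pm$ is the space of
solutions that decay at $\pm\infty$, see Theorem \ref{tasy}.

Since $K$ is compact, we can fix $\tau>0$ such that
\begin{equation}\label{tau}
\|K_{(\tau,\infty)}\|\le1/2,\quad\|K_{(-\infty,-\tau)}\|\le1/2.
\end{equation}
For an interval $J\subseteq(\tau,\infty)$ we then have
$\|(I+K_J)^{-1}\|\le2$. Introduce
\begin{equation}\label{FG}
\begin{split}
&\cF_J\colon X_+\to L^2(J)^m,\quad\cF_Jc=f(\cdot)c,\\
&\cG_J^\pm\colon L^2(J)^m\to X_\pm,\quad
\cG_J^\pm u=\int_Jdx\,Q_\pm g(x)u(x).
\end{split}
\end{equation}
By \eqref{adm}, $\cF_J$ and $\cG_J^-$ are bounded. We use $\cG_J^+$ only
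for bounded $J$.

\begin{lemma}\label{lbvp}
Assume Hypothesis \ref{h1}. Let $J=(s,b)$ with $\tau\le s<b\le\infty$,
and let $c\in X_+$. There is exactly one solution $z$ of \eqref{z} with
\[
fz\in L^2(J)^m,\quad Q_+z(s)=c,\quad Q_-z(b)=0,
\]
the last condition being a limit if $b=\infty$. For $x\in J$ it is given
by
\begin{equation}\label{rep}
z(x)=c+\int_s^xdx'\,Q_+gu-\int_x^bdx'\,Q_-gu,\quad
u=fz=(I+K_J)^{-1}\cF_Jc.
\end{equation}
In particular, $\dim(\cS_+)=n$, frames of $\cS_+$ exist, and
$w_+(s)\ne0$ for every frame and all $s\ge\tau$.
\end{lemma}
\begin{proof}
Let $z$ be such a solution and $u=fz$. Integrating $z'=gu$ gives the first
formula in \eqref{rep}. Multiplying it by $f$ and using \eqref{Ku} gives
$u=\cF_Jc-K_Ju$. This proves uniqueness. Conversely, define
$u=(I+K_J)^{-1}\cF_Jc$ and define $z$ by the first formula in \eqref{rep}.
Then $z'=gu$ and $fz=\cF_Jc-K_Ju=u$, and the boundary conditions hold.
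The case $b=\infty$ says that $y\mapsto Q_+\Phi(s)^{-1}y(s)$ is a
bijection of $\cS_+$ onto $X_+$, which gives the last assertions.
\end{proof}

Now fix a frame $Y_+$ and put $Z=\Phi^{-1}Y_+$. For $\tau<b<\infty$ let
$Z_b$ be the matrix solution of \eqref{z} determined, column by column,
by
\begin{equation}\label{Zb}
Q_+Z_b(\tau)=Q_+Z(\tau),\quad Q_-Z_b(b)=0.
\end{equation}
By uniqueness, $Z_b=Z_bQ_+$.

\begin{lemma}\label{lkey}
Assume Hypothesis \ref{h1}. Then
\begin{equation}\label{key}
\lim_{b\to\infty}Z_b(0)=Y_+(0),\quad
\lim_{b\to\infty}\frac{\Delta_+(Z_b(b))}{w_+(b)}=1.
\end{equation}
\end{lemma}
\begin{proof}
Put $J=(\tau,\infty)$, $J_1=(\tau,b)$, $J_2=(b,\infty)$,
$K_{ik}=P_{J_i}KP_{J_k}$, and $C=Q_+Z(\tau)$.

{\it Step 1. The first limit.} By \eqref{rep},
\[
Z_b(\tau)=C-\cG_{J_1}^-(I+K_{11})^{-1}\cF_{J_1}C,\quad
Z(\tau)=C-\cG_J^-(I+K_J)^{-1}\cF_JC.
\]
Regard $L^2(J_1)^m$ as a subspace of $L^2(J)^m$. As $b\to\infty$, the
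operators $\cG_{J_1}^-$, $K_{11}$, $\cF_{J_1}$ converge in norm to
$\cG_J^-$, $K_J$, $\cF_J$. Hence $Z_b(\tau)\to Z(\tau)$. Multiplying by
$T(0,\tau)$ gives $Z_b(0)\to Z(0)=Y_+(0)$.

{\it Step 2. The comparison matrix.} Let $U_i$ be the restriction of $fZ$
to $J_i$, and let $U$ be the restriction of $fZ_b$ to $J_1$.
Lemma \ref{lbvp}, applied on $J$, $J_1$, and $J_2$, gives
\[
(I+K_{11})U_1+K_{12}U_2=\cF_{J_1}C=(I+K_{11})U,\quad
U_2=(I+K_{22})^{-1}\cF_{J_2}Q_+Z(b).
\]
Thus $U-U_1=(I+K_{11})^{-1}K_{12}U_2$. Moreover, by \eqref{rep},
\[
Z_b(b)=C+\cG_{J_1}^+U,\quad Q_+Z(b)=C+\cG_{J_1}^+U_1.
\]
Subtracting, we find $Z_b(b)=(I_{X_+}+N_b)Q_+Z(b)$, where
\[
N_b=\cG_{J_1}^+(I+K_{11})^{-1}K_{12}(I+K_{22})^{-1}\cF_{J_2}
\colon X_+\to X_+ .
\]
So the quotient in \eqref{key} equals $\det(I_{X_+}+N_b)$.

{\it Step 3. The eigenvalues of $N_b$.} By \eqref{Ku},
$\cF_{J_2}\cG_{J_1}^+=-K_{21}$. The nonzero eigenvalues of a product do
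not change under cyclic permutation of its factors. Hence every nonzero
eigenvalue of $N_b$ is an eigenvalue of
\[
-(I+K_{11})^{-1}K_{12}(I+K_{22})^{-1}K_{21}.
\]
The norm of this operator is at most $4\|K\|\,\|P_{J_2}K\|$, which tends
to zero because $K$ is compact. All $n$ eigenvalues of $N_b$ therefore
tend to zero, and $\det(I_{X_+}+N_b)\to1$.
\end{proof}

\begin{theorem}\label{tex}
Assume Hypothesis \ref{h1}.\\
$(i)$ For $p\in\bbN$, a Jost solution $Y_\pm$ of order $p$, if it exists,
is unique up to right multiplication by a constant matrix
$S_\pm=Q_\pm S_\pm Q_\pm$ with $\Delta_\pm(S_\pm)=1$. The number $D_p$
does not depend on these choices.\\
$(ii)$ For $p\ge2$, a Jost solution of order $p$ on $\bbR_+$ exists if and
only if ${\det}_p(I+K_{(\tau,b)})$ has a finite nonzero limit as
$b\to\infty$. The analogous statement holds on $\bbR_-$.\\
$(iii)$ If $p\ge2$ and $K\in\cB_p$, then Jost solutions of order $p$ exist
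on both half-lines.
\end{theorem}
\begin{proof}
If $Y_\pm$ is one frame, then the frames are exactly the matrices
$Y_\pm S_\pm$ with $S_\pm=Q_\pm S_\pm Q_\pm$ and $\Delta_\pm(S_\pm)\ne0$.
This change multiplies $w_\pm$ by $\Delta_\pm(S_\pm)$, and it multiplies
$\det(Y_+(0)+Y_-(0))$ by $\Delta_+(S_+)\Delta_-(S_-)$. This proves $(i)$.
Since $X_\pm\ne\{0\}$, it also shows that a Jost solution exists exactly
when the limit in \eqref{norm} is finite and nonzero for some frame.

Let $Y_+$ be a frame and $J=(\tau,b)$. By \eqref{Zb}, \eqref{A1}, and
\eqref{p2},
\begin{align*}
w_+(\tau)&=\Delta_+\big(T(\tau,b)Z_b(b)\big)
=\Delta_+(T(\tau,b))\,\Delta_+(Z_b(b))\\
&={\det}_p(I+K_J)\,
e^{\Theta_{p,+}(\tau)-\Theta_{p,+}(b)+\varepsilon_p(J)}\,\Delta_+(Z_b(b)).
\end{align*}
Lemmas \ref{lsec} and \ref{lkey} now yield
\[
\lim_{b\to\infty}w_+(b)e^{-\Theta_{p,+}(b)}\,{\det}_p(I+K_{(\tau,b)})
=w_+(\tau)e^{-\Theta_{p,+}(\tau)-\varepsilon_p((\tau,\infty))}\ne0,
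\]
and $(ii)$ follows. If $K\in\cB_p$, then ${\det}_p(I+K_{(\tau,b)})$
converges to ${\det}_p(I+K_{(\tau,\infty)})$, which is nonzero by
\eqref{tau}. This proves $(iii)$.
\end{proof}

\section{The Regularized Perturbation Determinant}\label{s4}

We begin with a formula that needs only the compactness of $K$.

\begin{theorem}\label{tcomp}
Assume Hypothesis \ref{h1}, let $p\ge2$, and let $Y_\pm$ be any frames of
$\cS_\pm$. Then
\begin{equation}\label{limit}
\det(Y_+(0)+Y_-(0))=\lim_{\substack{a\to-\infty\\ b\to\infty}}
\frac{w_+(b)\,w_-(a)}{e^{\Theta_{p,+}(b)+\Theta_{p,-}(a)}}\,
{\det}_p(I+K_{(a,b)}).
\end{equation}
Moreover, $\dim(\ker(I+K))=\dim(\cS_+\cap\cS_-)$, and the left-hand side
of \eqref{limit} vanishes if and only if this number is positive.
\end{theorem}
\begin{proof}
Let $Z_b$ be as in \eqref{Zb}, and let $\widetilde Z_a$, $a<-\tau$, be its
counterpart for $Y_-$. We have $Z_b(b)=Q_+Z_b(b)Q_+$ and
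$\widetilde Z_a(a)=Q_-\widetilde Z_a(a)Q_-$. Consequently,
\[
Z_b(0)+\widetilde Z_a(0)=\big(T(0,b)Q_++T(0,a)Q_-\big)
\big(Z_b(b)+\widetilde Z_a(a)\big).
\]
Take determinants and use \eqref{A2} and \eqref{p2} with $J=(a,b)$. The
result is
\[
\det\big(Z_b(0)+\widetilde Z_a(0)\big)
=\frac{\Delta_+(Z_b(b))\,\Delta_-(\widetilde Z_a(a))}
{e^{\Theta_{p,+}(b)+\Theta_{p,-}(a)}}\,
e^{\varepsilon_p(J)}\,{\det}_p(I+K_J).
\]
By Lemma \ref{lsec}, $\varepsilon_p(J)\to\varepsilon_p(\bbR)=0$. Hence
\eqref{limit} follows from Lemma \ref{lkey} and its counterpart on
$\bbR_-$.

If $y=\Phi z\in\cS_+\cap\cS_-$, then $u=fz$ lies in $L^2(\bbR)^m$ and
\[
z(x)=\int_{-\infty}^xdx'\,Q_+gu-\int_x^\infty dx'\,Q_-gu .
\]
Therefore $u=-Ku$. Conversely, for $u\in\ker(I+K)$ this formula defines a
solution of \eqref{z} with $fz=u$ and $\Phi z\in\cS_+\cap\cS_-$. The two
maps are mutually inverse. Finally, by the definition of a frame,
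$Y_+(0)+Y_-(0)$ is singular exactly when $\cS_+\cap\cS_-\ne\{0\}$.
\end{proof}

The next theorem is our main result.

\begin{theorem}\label{tmain}
Assume Hypothesis \ref{h1}.\\
$(i)$ Let $p\in\bbN$ and $K\in\cB_p$. Then Jost solutions of order $p$
exist on both half-lines, and
\begin{equation}\label{mainp}
{\det}_p(I+K)=D_p.
\end{equation}
$(ii)$ Let $K\in\cB_2$. Jost solutions of order one exist on both
half-lines if and only if both integrals in \eqref{Theta} converge as
improper integrals. In this case
\begin{equation}\label{main1}
{\det}_2(I+K)=e^\Theta D_1.
\end{equation}
\end{theorem}
\begin{proof}
Let $p\ge2$ in $(i)$. Jost solutions exist by Theorem \ref{tex}. For them
the fraction in \eqref{limit} tends to one. Also $K_{(a,b)}\to K$ in
$\cB_p$. This proves \eqref{mainp} for $p\ge2$.

For $(ii)$, let $Y_\pm$ be Jost solutions of order two, so that
$w_\pm=e^{\Theta_{2,\pm}}(1+o(1))$. Jost solutions of order one exist
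exactly when $e^{\Theta_{2,\pm}(x)}$ have finite nonzero limits as
$x\to\pm\infty$. Since $\Theta_{2,\pm}$ are continuous, this means that
the limits $\Theta_{2,\pm}(\pm\infty)$ exist. Their sum is then $\Theta$.
The Jost solutions of order one are $Y_\pm S_\pm$ with
$\Delta_\pm(S_\pm)=e^{-\Theta_{2,\pm}(\pm\infty)}$. Thus
$D_1=e^{-\Theta}D_2$, which is \eqref{main1}.

Finally, let $K\in\cB_1$. By \eqref{A3},
$\Theta_{2,+}(b)=-\tr(K_{(0,b)})$ and $\Theta_{2,-}(a)=-\tr(K_{(a,0)})$.
Both converge, and $\Theta=-\tr(K)$. By $(ii)$ and \eqref{detpq},
${\det}_1(I+K)=e^{\tr(K)}{\det}_2(I+K)=D_1$.
\end{proof}

The assumption $K\in\cB_p$ is needed to define the left-hand side of
\eqref{mainp}. For nonnegative $K$ it is also needed to define the
right-hand side.

\begin{theorem}\label{tconv}
Assume Hypothesis \ref{h1}, and let $K\ge0$ and $p\ge2$. Then Jost
solutions of order $p$ exist on both half-lines if and only if
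$K\in\cB_p$.
\end{theorem}
\begin{proof}
Only necessity remains to be shown. The eigenvalues $\lambda_k$ of
$K_{(\tau,b)}$ lie in $[0,1/2]$. By \eqref{detp},
\[
\big|\log{\det}_p(I+K_{(\tau,b)})\big|
=\sum_k\int_0^{\lambda_k}dt\,\frac{t^{p-1}}{1+t}
\ge\frac{2}{3p}\|K_{(\tau,b)}\|_{\cB_p}^p.
\]
By Theorem \ref{tex}\,$(ii)$ the left-hand side stays bounded as
$b\to\infty$. Since $K_{(\tau,b)}\to K_{(\tau,\infty)}$ in norm, Fatou's
lemma for the eigenvalues gives $K_{(\tau,\infty)}\in\cB_p$. Likewise
$K_{(-\infty,-\tau)}\in\cB_p$. The remaining blocks of $K$ are
Hilbert--Schmidt by Lemma \ref{lsec}\,$(i)$.
\end{proof}

\section{Minimal Systems}\label{s5}

In this section we remove condition \eqref{adm}. It cannot simply be
deleted from Theorem \ref{tmain}.

\begin{example}
Let $d=2$, $m=1$, $A=0$, $Q=\diag(1,0)$, $R_\ell=(0\;\;1)^\top$, and
$R_r=(1\;\;0)$. Then $K=0$. The solutions of \eqref{per} are
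$(c_1\;\;c_2+c_1x)^\top$, so $\cS_+=\{0\}$ and no frame exists. \dia
\end{example}

The obstruction is a part of the system that is invisible to $K$. We
discard it by the reduction to a controllable and observable system, a
standard device of linear systems theory (cf.\ \cite{GKa} for the link
with semi-separable kernels). Put
\begin{align*}
\cC_\pm&=\bigg\{\int_\bbR dx\,Q_\pm gu\,\bigg|\,
u\in L^2(\bbR)^m\text{ compactly supported}\bigg\},\\
\cN_\pm&=\{c\in\cC_\pm\,|\,f(x)c=0\text{ a.e.}\}.
\end{align*}
A linear functional vanishes on $\cC_\pm$ if and only if it vanishes on
$\ran(Q_\pm g(x))$ for a.e.\ $x$. In particular,
$\ran(Q_\pm g(x))\subseteq\cC_\pm$ a.e. We call the system
\emph{minimal} if $\cC_\pm=X_\pm$ and $\cN_\pm=\{0\}$. This is the case if
$R(x)$ is invertible on a set of positive measure, because $g(x)$ is then
surjective and $f(x)$ is injective on that set.

In general, let $\widehat X_\pm=\cC_\pm/\cN_\pm$ and
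$\widehat X=\widehat X_+\oplus\widehat X_-$, with coordinate projections
$\widehat Q_\pm$. For a.e.\ $x$, the matrices $f(x)$ and $g(x)$ induce maps
$\widehat f(x)\colon\widehat X\to\bbC^m$ and
$\widehat g(x)\colon\bbC^m\to\widehat X$. The \emph{minimal part} of the
system is the equation $z'=\widehat g\widehat fz$ in $\widehat X$, with
data $\widehat A=0$, $\widehat R_\ell=\widehat g$,
$\widehat R_r=\widehat f$, and $\widehat Q=\widehat Q_+$.

\begin{theorem}\label{tmin}
Assume Hypothesis \ref{h0} and $K\in\cB_p$ for some $p\in\bbN$.\\
$(i)$ If the system is minimal, then Hypothesis \ref{h1} holds, and
${\det}_p(I+K)=D_p$.\\
$(ii)$ If $\widehat X_+$ or $\widehat X_-$ is trivial, then
${\det}_p(I+K)=1$. Otherwise ${\det}_p(I+K)$ equals the Evans determinant
of order $p$ of the minimal part.
\end{theorem}
\begin{proof}
$(i)$ Let $c\in X_+$, and write $c=\int_\bbR dx\,Q_+gu$ with compactly
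supported $u$. To the right of the support of $u$ we have $Ku=-fc$. Hence
$fc\in L^2(\bbR_+)^m$. Next, let $v\in L^2(\bbR)^m$ be compactly
supported. To the left of its support, $K^*v=-g^*c_v$, where
$c_v=\int_\bbR dx\,Q_+^*f^*v$. A vector $c$ orthogonal to all $c_v$
satisfies $fQ_+c=0$ a.e., and so $Q_+c=0$. The vectors $c_v$ therefore
fill $\ran(Q_+^*)$, and $Q_+g$ is square integrable on $\bbR_-$. The other
two conditions in \eqref{adm} follow by Remark \ref{rrefl}. Now apply
Theorem \ref{tmain}.

$(ii)$ By construction,
$\widehat f(x)\widehat Q_\pm\widehat g(x')=f(x)Q_\pm g(x')$ a.e. Thus the
minimal part has the same operator $K$, and it is minimal. If both spaces
$\widehat X_\pm$ are nontrivial, $(i)$ applies. Otherwise $K_J$ is a
Hilbert--Schmidt Volterra operator for every bounded $J$. Then
${\det}_p(I+K_J)=1$ by \eqref{detp}, and we let $J$ increase to $\bbR$.
\end{proof}

\section{Dichotomies and Slowly Decaying Perturbations}\label{s6}

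We now verify Hypothesis \ref{h1} in the setting of \cite{GLM} and
describe the Jost solutions by their asymptotics. Put
\[
r_l=\int_l^{l+1}dx\,\|R(x)\|,\quad r=(r_l)_{l\in\bbZ},\quad
\Pi_\pm(x)=\Phi(x)Q_\pm\Phi(x)^{-1}.
\]

\begin{hypothesis}\label{h2}
Assume Hypothesis \ref{h0} with
$\|R_\ell(x)\|,\|R_r(x)\|\le\|R(x)\|^{1/2}$ a.e., as is the case for the
polar factorization. Suppose that for some $M\ge1$ and $\alpha\ge0$,
\begin{equation}\label{dich}
\|\Phi(x)Q_\pm\Phi(x')^{-1}\|\le Me^{-\alpha|x-x'|},\quad\pm(x-x')\ge0,
\end{equation}
and that one of the following holds:\\
$(a)$ $\|R\|\in L^1(\bbR)$.\\
$(b)$ $\alpha>0$ and $r_l\to0$ as $|l|\to\infty$.
\end{hypothesis}

In both cases
\begin{equation}\label{omega}
\omega(s)=\sup_{x\ge s}\int_s^\infty dx'\,e^{-\alpha|x-x'|}\|R(x')\|
\underset{s\to\infty}{\longrightarrow}0.
\end{equation}

\begin{lemma}\label{lSch}
Hypothesis \ref{h2} implies Hypothesis \ref{h1}. In case $(a)$,
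$K\in\cB_2$. In case $(b)$,
\[
\|K\|_{\cB_p}\le C\|r\|_{\ell^p},\quad 2\le p<\infty,
\]
where $C$ depends only on $m$, $M$, and $\alpha$. Conversely, suppose that
$R_\ell=R_r=\rho^{1/2}I_d$ with $\rho\ge0$, and that
$L=\sup_{|x-x'|\le1}\|\Phi(x)\Phi(x')^{-1}\|$ is finite. Then
$\|r\|_{\ell^p}\le2L^2\|K\|_{\cB_p}$.
\end{lemma}
\begin{proof}
On $\bbR_\pm$, both $\|f(x)Q_\pm\|^2$ and $\|Q_\mp g(x)\|^2$ are at most
$M^2e^{-2\alpha|x|}\|R(x)\|$. This gives \eqref{adm}. Moreover,
\[
\|K(x,x')\|\le Me^{-\alpha|x-x'|}\|R(x)\|^{1/2}\|R(x')\|^{1/2}.
\]
In case $(a)$ this kernel is square integrable, as noted in
\cite[Remark 2.12]{GLM}. In case $(b)$ write $P_l=P_{(l,l+1)}$. Then
\[
\|P_lKP_{l+s}\|_{\cB_2}\le C'e^{-\alpha|s|}(r_lr_{l+s})^{1/2},\quad
C'=m^{1/2}Me^\alpha.
\]
For fixed $s\in\bbZ$, the operator $K^{(s)}=\sum_lP_lKP_{l+s}$ is an
orthogonal sum of these blocks. Hence it is compact, and
$\|K^{(s)}\|_{\cB_p}\le C'e^{-\alpha|s|}\|r\|_{\ell^p}$ for
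$2\le p\le\infty$. Summing over $s$ gives the compactness of $K$ and the
stated bound.

For the converse, choose $t\in(l,l+1)$ with $\int_l^tdx\,\rho=r_l/2$ and a
unit vector $c\in\ran(\Pi_+(t))$. Put
$v(x)=\rho(x)^{1/2}\Phi(x)\Phi(t)^{-1}c$ and $u=P_{(l,t)}v$. On $(t,l+1)$
we have $Ku=-(r_l/2)v$. Since
$L^{-1}\rho^{1/2}\le\|v\|\le L\rho^{1/2}$ on $(l,l+1)$, it follows that
$\|P_lKP_l\|\ge r_l/(2L^2)$. It remains to use the standard inequality
$\sum_l\|P_lKP_l\|^p\le\|K\|_{\cB_p}^p$.
\end{proof}

Let $F(x,x')$ be equal to $-\Phi(x)Q_+\Phi(x')^{-1}$ for $x>x'$ and to
$\Phi(x)Q_-\Phi(x')^{-1}$ for $x<x'$. Under Hypothesis \ref{h2}, the
traces in \eqref{Thetap} are the absolutely convergent integrals
\begin{equation}\label{iter}
\tr(P_JK^jP_J)=\int_Jdx_1\int_{\bbR^{j-1}}dx_2\cdots dx_j\,
\tr\big(F(x_1,x_2)R(x_2)\cdots F(x_j,x_1)R(x_1)\big).
\end{equation}
In particular, they do not depend on the factorization of $R$.

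\begin{theorem}\label{tasy}
Assume Hypothesis \ref{h2}.\\
$(i)$ A nonzero solution $y$ of \eqref{per} lies in $\cS_\pm$ if and only
if
\begin{equation}\label{cone}
\|\Pi_\mp(x)y(x)\|=o(\|y(x)\|),\quad x\to\pm\infty.
\end{equation}
If $\alpha>0$, then $\cS_\pm$ is the space of all solutions bounded on
$\bbR_\pm$, and these solutions decay exponentially there.\\
$(ii)$ A matrix solution $Y_\pm=Y_\pm Q_\pm$ of \eqref{per} is a Jost
solution of order $p$ if and only if, as $x\to\pm\infty$,
\begin{equation}\label{asy}
Y_\pm(x)=(I_d+o(1))\Phi(x)S_\pm(x),\quad
\Delta_\pm(S_\pm(x))=e^{\Theta_{p,\pm}(x)}(1+o(1)),
\end{equation}
for some matrices $S_\pm(x)=Q_\pm S_\pm(x)Q_\pm$.
\end{theorem}
\begin{proof}
Let $y\in\cS_+$, $s\ge\tau$, and $J=(s,\infty)$. By \eqref{rep},
\begin{equation}\label{B}
\Pi_-(s)y(s)=B(s)\Pi_+(s)y(s),\quad
B(s)=-\Phi(s)\cG_J^-(I+K_J)^{-1}\cF_JQ_+\Phi(s)^{-1}.
\end{equation}
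By \eqref{dich}, the norms of $\Phi(s)\cG_J^-$ and
$\cF_JQ_+\Phi(s)^{-1}$ are at most $M\omega(s)^{1/2}$. Thus
$\|B(s)\|\le2M^2\omega(s)\to0$. Since $\|\Pi_\pm(s)\|\le M$, this gives
\eqref{cone}.

Conversely, assume \eqref{cone}, and choose $s$ such that
$\|y(x)\|\le2\|\Pi_+(x)y(x)\|$ for $x\ge s$. Variation of constants for
$\Pi_+y$ gives
\[
\|y(x)\|\le2Me^{-\alpha(x-s)}\|y(s)\|
+2M\int_s^xdx'\,e^{-\alpha(x-x')}\|R(x')\|\,\|y(x')\|.
\]
By Gronwall's inequality,
\[
\|y(x)\|\le2M\|y(s)\|
\exp\bigg(-\alpha(x-s)+2M\int_s^xdx'\,\|R(x')\|\bigg).
\]
So $y$ is bounded on $\bbR_+$ in case $(a)$, and it decays exponentially
in case $(b)$. In either case $R_ry\in L^2(\bbR_+)^m$. Also
$\|Q_-\Phi(x)^{-1}y(x)\|\le M\|\Pi_-(x)y(x)\|\to0$. Hence $y\in\cS_+$.

Now let $\alpha>0$, so that $(b)$ holds, and let $y$ be bounded on
$\bbR_+$. Choose $s\ge\tau$ with $M\omega(s)<1$. By Lemma \ref{lbvp} we
may subtract an element of $\cS_+$ and assume $Q_+\Phi(s)^{-1}y(s)=0$. By
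\eqref{dich}, $Q_-\Phi(x)^{-1}y(x)\to0$. Therefore
\[
y(x)=-\int_s^\infty dx'\,F(x,x')R(x')y(x'),\quad x\ge s.
\]
Taking suprema over $x\ge s$ gives $y=0$. This proves $(i)$.

If $Y_+$ is a Jost solution, then \eqref{B} gives
$Y_+=(I_d+B)\Phi S_+$ with $S_+=Q_+\Phi^{-1}Y_+$, and
$\Delta_+(S_+)=w_+$. This is \eqref{asy}. Conversely, assume \eqref{asy}
and denote its first $o(1)$ term by $H(x)$. Every nonzero solution
$Y_+c$ satisfies \eqref{cone} and so lies in $\cS_+$. Moreover,
\[
\Delta_+(\Phi^{-1}Y_+)=\det(I_d+\Pi_+H\Pi_+)\,\Delta_+(S_+)
=e^{\Theta_{p,+}}(1+o(1)).
\]
In particular, $Y_+$ has rank $n$. So it is a frame, and \eqref{norm}
holds.
\end{proof}

The matrix $S_\pm(x)$ need not converge, and only its determinant is
prescribed. This freedom is what makes weights unnecessary.

\begin{theorem}\label{tdich}
Assume Hypothesis \ref{h2}.\\
$(i)$ If $\|R\|\in L^1(\bbR)$, then \eqref{per} has solutions
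$Y_\pm=Y_\pm Q_\pm$ which satisfy \eqref{asy} with
$\Delta_\pm(S_\pm(x))\to1$. For any such solutions,
\[
{\det}_2(I+K)=e^\Theta\det(Y_+(0)+Y_-(0)).
\]
$(ii)$ If $\alpha>0$ and $r\in\ell^p(\bbZ)$ for an integer $p\ge2$, then
$K\in\cB_p$ and \eqref{per} has solutions $Y_\pm=Y_\pm Q_\pm$ which
satisfy \eqref{asy}. For any such solutions,
\[
{\det}_p(I+K)=\det(Y_+(0)+Y_-(0)).
\]
\end{theorem}
\begin{proof}
Combine Lemma \ref{lSch} with Theorems \ref{tmain} and \ref{tasy}. In
$(i)$ the integrals in \eqref{Theta} converge because
$|\theta_\pm|\le dM\|R\|$.
\end{proof}

\begin{remark}
Theorem \ref{tmain} also applies when there is no dichotomy. Suppose that
\eqref{dich} holds with some $\alpha<0$, that the factors of $R$ are as in
Hypothesis \ref{h2}, and that $\|R\|\in L^1(\bbR;e^{2|\alpha||x|}dx)$.
The first two estimates in the proof of Lemma \ref{lSch} give
\eqref{adm} and $K\in\cB_2$. Hence \eqref{main1} holds. This is the
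situation of the gap lemma \cite{GZ}, in which the Evans function is
continued into the essential spectrum. \dia
\end{remark}

\section{The Evans Function}\label{s7}

Assume Hypothesis \ref{h2} with $\alpha>0$, and let $Y_\pm$ be Jost
solutions of order $p$. Choose bases $e_1,\dots,e_n$ of $X_+$ and
$e_{n+1},\dots,e_d$ of $X_-$ with $\det(e_1,\dots,e_d)=1$. By
Theorem \ref{tasy}, $Y_+e_1,\dots,Y_+e_n$ is a basis of the solutions
decaying at $+\infty$, and $Y_-e_{n+1},\dots,Y_-e_d$ is a basis of those
decaying at $-\infty$. Their Wronskian at $x=0$ is $D_p$. Thus $D_p$ is an
Evans function in the customary sense, see \cite{AGJ} and
\cite[Definition 9.2]{GLM}.

We next show that $D_1$ agrees with the Evans determinant of \cite{GLM}.
Let $Q_1,\dots,Q_{d'}$ be disjoint nonzero projections with
$Q_+=\sum_{j\le k_0}Q_j$ and $Q_-=\sum_{j>k_0}Q_j$. Consider matrix
solutions $Y^{(j)}=Y^{(j)}Q_j$ of \eqref{per} such that
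\begin{equation}\label{gen}
\|Q_j\Phi(x)^{-1}\|\,\|Y^{(j)}(x)-\Phi(x)Q_j\|\to0,
\end{equation}
where $x\to\infty$ for $j\le k_0$ and $x\to-\infty$ for $j>k_0$. The
generalized Jost solutions of \cite[Definition 7.2]{GLM} have this
property. Indeed, let $j\le k_0$, and let $\varkappa'$ be the lower Bohl
exponent of $Q_j$ on $\bbR_+$. Their definition requires the second factor
in \eqref{gen} to be $O(e^{(\varkappa'-\delta)x})$ for some $\delta>0$.
By the definition of $\varkappa'$, the first factor is
$O(e^{(\epsilon-\varkappa')x})$ for every $\epsilon>0$. The case $j>k_0$
is symmetric.

\begin{theorem}\label{tglm}
Assume Hypothesis \ref{h2} with $\alpha>0$, and suppose that solutions
satisfying \eqref{gen} exist. Then $Y_+=\sum_{j\le k_0}Y^{(j)}$ and
$Y_-=\sum_{j>k_0}Y^{(j)}$ are Jost solutions of order one. If
$r\in\ell^2(\bbZ)$, then the integrals in \eqref{Theta} converge and
\eqref{glm} holds.
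\end{theorem}
\begin{proof}
For $j\le k_0$ put $\mu_j(x)=\|Q_j\Phi(x)^{-1}\|^{-1}$ and
$H_j=Y^{(j)}-\Phi Q_j$. Then $H_j=H_jQ_j$ and $\|H_j\|=o(\mu_j)$. From
$1\le\|Q_j\|\le\|Q_j\Phi^{-1}\|\,\|\Phi Q_j\|$ we get
$\mu_j\le\|\Phi Q_j\|$. So $Y_+$ is bounded on $\bbR_+$, and its columns
lie in $\cS_+$ by Theorem \ref{tasy}. Let
$\Lambda=\sum_{j\le k_0}\mu_jQ_j$, acting in $X_+$. On this space,
\[
\Lambda Q_+\Phi^{-1}Y_+\Lambda^{-1}
=I_{X_+}+\sum_{i,j\le k_0}\big(\mu_iQ_i\Phi^{-1}\big)\big(\mu_j^{-1}H_j\big)
=I_{X_+}+o(1).
\]
Hence $\Delta_+(\Phi^{-1}Y_+)\to1$. It follows that $Y_+$ is a frame and a
Jost solution of order one. The last assertion follows from
Lemma \ref{lSch} and Theorem \ref{tmain}\,$(ii)$.
\end{proof}

So the exponential weight in \cite[Theorems 7.8 and 9.4]{GLM} is
unnecessary for the identity \eqref{glm}, even with the definitions used
there. Those solutions may, however, fail to exist when ours do.

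\begin{example}\label{eJordan}
Let
\[
A=\begin{pmatrix}-1&1&0\\0&-1&0\\0&0&1\end{pmatrix},\quad
R(x)=\frac{2}{(1+x)^2}\begin{pmatrix}0&0&0\\1&0&0\\0&0&0\end{pmatrix},
\quad x\ge0,
\]
with $R(x)=0$ for $x<0$ and $Q=\diag(1,1,0)$. On $\bbR_+$, the bounded
solutions of \eqref{per} are $e^{-x}(u\;\;u'\;\;0)^\top$, where $u$ is a
linear combination of $u_1=(1+x)^{-1}$ and $u_2=(1+x)^2/3$. None of them is
asymptotic to the solution $e^{-x}(1\;\;0\;\;0)^\top$ of \eqref{unp}. The
asymptotics in \cite[Definition 7.2, Theorem 8.3\,$(iv)$]{GLM} are
therefore impossible. On the other hand, $u_1u_2'-u_1'u_2=1$. The frame
whose first two columns correspond to $u_1$ and $u_2$ has $w_+=1$ on
$\bbR_+$, so it is a Jost solution of order one. \dia
\end{example}

Finally, we illustrate the exponents $\Theta_{p,\pm}$ in the scalar case,
where formulas of this type go back to \cite{JP}, \cite{Ko}, \cite{DS}.

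\begin{example}
Write $-u''+Vu=k^2u$, $\operatorname{Im}(k)>0$, as a system for
$(u\;\;u')^\top$. Take $m=1$, $R_\ell=(0\;\;V_\ell)^\top$, and
$R_r=(V_r\;\;0)$, where $V=V_\ell V_r$ and $|V_\ell|=|V_r|$. Let $Q$ be
the spectral projection of $A$ for the eigenvalue $ik$. Then
\[
K(x,x')=\frac{i}{2k}V_r(x)e^{ik|x-x'|}V_\ell(x'),\quad
\theta_\pm=\pm\frac{V}{2ik}.
\]
If $r\in\ell^p(\bbZ)$, $p\ge2$, Theorem \ref{tdich} provides solutions
$u_\pm(x)=e^{\pm ikx+\Theta_{p,\pm}(x)}(1+o(1))$, $x\to\pm\infty$, and
\[
{\det}_p(I+K)=\frac{1}{2ik}\big(u_-u_+'-u_-'u_+\big).
\]
For example,
\[
\Theta_{3,\pm}(x)=\pm\int_0^xds\,V(s)\bigg(\frac{1}{2ik}
-\frac{1}{8k^2}\int_\bbR dt\,e^{2ik|s-t|}V(t)\bigg).
\]
Now let $k=i\kappa$ with $\kappa>0$, let $V\ge0$ with $r_l\to0$, and take
$V_\ell=V_r=V^{1/2}$. Then $K\ge0$. Testing on $P_lV^{1/2}$ gives
$\|P_lKP_l\|\ge e^{-\kappa}r_l/(2\kappa)$. By Theorem \ref{tconv} and
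Lemma \ref{lSch}, Jost solutions of order $p\ge2$ exist on both
half-lines if and only if \eqref{lp} holds. \dia
\end{example}

\appendix
\section{Semi-Separable Kernels on a Bounded Interval}\label{sA}

The following lemma is known, see \cite[Ch.\ XIII]{GGK}, \cite{GM},
\cite{CGPST}. We reproduce the argument with our sign conventions.

\begin{lemma}
Assume Hypothesis \ref{h0}. Let $J=(a,b)$ be bounded, and let $K_J$ be the
operator on $L^2(J)^m$ with kernel \eqref{K}. Then
\begin{equation}\label{A1}
{\det}_2(I+K_J)=\Delta_+(T(a,b))\exp\bigg(\int_a^bdx\,\theta_+(x)\bigg).
\end{equation}
If $a<0<b$, then
\begin{equation}\label{A2}
{\det}_2(I+K_J)=\det\big(T(0,b)Q_++T(0,a)Q_-\big)\,
e^{\Theta_{2,+}(b)+\Theta_{2,-}(a)}.
\end{equation}
If $K_J\in\cB_1$, then
\begin{equation}\label{A3}
\tr(K_J)=-\int_a^bdx\,\theta_+(x)=\int_a^bdx\,\theta_-(x).
\end{equation}
\end{lemma}
\begin{proof}
Define $\cF=\cF_J$ and $\cG=\cG_J^+$ by \eqref{FG}. Then $K_J=W-\cF\cG$,
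where
\[
(Wu)(x)=f(x)\int_x^bdx'\,g(x')u(x').
\]
The operator $W$ is a Hilbert--Schmidt Volterra operator. Hence
$\sigma(W)=\{0\}$ and ${\det}_2(I+W)=1$. Write $I+K_J=(I+W)(I+B)$ with
$B=-(I+W)^{-1}\cF\cG$. The product rule
${\det}_2((I+W)(I+B))={\det}_2(I+W)\,{\det}_2(I+B)\,e^{-\tr(WB)}$ and
\eqref{detpq} give
\[
{\det}_2(I+K_J)={\det}_1(I+B)\,e^{-\tr((I+W)B)}
=\det\big(I_{X_+}-\cG(I+W)^{-1}\cF\big)\,e^{\tr(\cG\cF)}.
\]
Here $\tr(\cG\cF)=\int_a^bdx\,\theta_+$. The integral equation
\[
T(x,b)=I_d-\int_x^bdx'\,g(x')f(x')T(x',b)
\]
shows that $(I+W)^{-1}\cF c=f(\cdot)T(\cdot,b)c$ for $c\in X_+$. Using it
once more at $x=a$, we get $c-\cG(I+W)^{-1}\cF c=Q_+T(a,b)c$. This proves
\eqref{A1}.

Next, $T(0,b)Q_++T(0,a)Q_-=T(0,a)\big(T(a,b)Q_++Q_-\big)$. The second
factor is block triangular with determinant $\Delta_+(T(a,b))$. By
Liouville's formula, $\det(T(0,a))=\exp\int_a^0dx\,(\theta_++\theta_-)$.
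Thus \eqref{A2} follows from \eqref{A1}.

If $K_J\in\cB_1$, then $W\in\cB_1$, and $\tr(W)=0$ by Lidskii's theorem.
Hence $\tr(K_J)=-\tr(\cG\cF)$, which is the first equality in \eqref{A3}.
The second follows by Remark \ref{rrefl}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGJ} J.\ Alexander, R.\ Gardner, and C.\ Jones, {\it A topological
invariant arising in the stability analysis of travelling waves},
J.\ reine angew.\ Math.\ {\bf 410} (1990), 167--212.

\bibitem{BC} R.\ Beals and R.\ R.\ Coifman, {\it Scattering and inverse
scattering for first order systems}, Comm.\ Pure Appl.\ Math.\ {\bf 37}
(1984), 39--90.

\bibitem{CGPST} A.\ Carey, F.\ Gesztesy, D.\ Potapov, F.\ Sukochev, and
Y.\ Tomilov, {\it A Jost--Pais-type reduction of Fredholm determinants and
some applications}, arXiv:1404.0739.

\bibitem{DS} D.\ Damanik and B.\ Simon, {\it Jost functions and Jost
solutions for Jacobi matrices, I}, Invent.\ Math.\ {\bf 165} (2006), 1--50.

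\bibitem{GZL} E.\ Gallo, J.\ Zweck, and Y.\ Latushkin, {\it Stability of
Ginzburg--Landau pulses via Fredholm determinants of Birman--Schwinger
operators}, arXiv:2603.29040.

\bibitem{GZ} R.\ Gardner and K.\ Zumbrun, {\it The gap lemma and geometric
criteria for instability of viscous shock profiles}, Comm.\ Pure Appl.\
Math.\ {\bf 51} (1998), 797--855.

\bibitem{GLM} F.\ Gesztesy, Y.\ Latushkin, and K.\ A.\ Makarov, {\it Evans
functions, Jost functions, and Fredholm determinants}, Arch.\ Ration.\
Mech.\ Anal.\ {\bf 186} (2007), 361--421; arXiv:math/0511372.

\bibitem{GLZ} F.\ Gesztesy, Y.\ Latushkin, and K.\ Zumbrun, {\it
Derivatives of (modified) Fredholm determinants and stability of standing
and traveling waves}, J.\ Math.\ Pures Appl.\ {\bf 90} (2008), 160--200.

\bibitem{GM} F.\ Gesztesy and K.\ A.\ Makarov, {\it (Modified) Fredholm
determinants for operators with matrix-valued semi-separable integral
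kernels revisited}, Integral Equations Operator Theory {\bf 47} (2003),
457--497; arXiv:math/0312267.

\bibitem{GN} F.\ Gesztesy and R.\ Nichols, {\it A Jost--Pais-type reduction
of (modified) Fredholm determinants for semi-separable operators in
infinite dimensions}, arXiv:1404.1074.

\bibitem{GGK} I.\ Gohberg, S.\ Goldberg, and N.\ Krupnik, {\it Traces and
Determinants of Linear Operators}, Birkh\"auser, Basel, 2000.

\bibitem{GKa} I.\ Gohberg and M.\ A.\ Kaashoek, {\it Time varying linear
systems with boundary conditions and integral operators, I}, Integral
Equations Operator Theory {\bf 7} (1984), 325--391.

\bibitem{GK} I.\ Gohberg and M.\ G.\ Krein, {\it Introduction to the Theory
of Linear Nonselfadjoint Operators}, Amer.\ Math.\ Soc., Providence, RI,
1969.

\bibitem{HL} W.\ A.\ Harris, Jr.\ and D.\ A.\ Lutz, {\it A unified theory
of asymptotic integration}, J.\ Math.\ Anal.\ Appl.\ {\bf 57} (1977),
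571--586.

\bibitem{HW} P.\ Hartman and A.\ Wintner, {\it Asymptotic integrations of
linear differential equations}, Amer.\ J.\ Math.\ {\bf 77} (1955), 45--86.

\bibitem{JP} R.\ Jost and A.\ Pais, {\it On the scattering of a particle by
a static potential}, Phys.\ Rev.\ {\bf 82} (1951), 840--851.

\bibitem{KS} T.\ Kapitula and B.\ Sandstede, {\it Eigenvalues and
resonances using the Evans function}, Discrete Contin.\ Dyn.\ Syst.\
{\bf 10} (2004), 857--869.

\bibitem{KM} I.\ Karambal and S.\ J.\ A.\ Malham, {\it Evans function and
Fredholm determinants}, arXiv:1107.0213.

\bibitem{Ko} L.\ S.\ Koplienko, {\it Regularized function of spectral shift
for a one-dimensional Schr\"odinger operator with slowly decreasing
potential}, Siberian Math.\ J.\ {\bf 26} (1985), 365--369.

\bibitem{LP} Y.\ Latushkin and A.\ Pogan, {\it The infinite dimensional
Evans function}, J.\ Funct.\ Anal.\ {\bf 268} (2015), 1509--1586.

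\bibitem{OY} J.\ \"Ostensson and D.\ R.\ Yafaev, {\it A trace formula for
differential operators of arbitrary order}, arXiv:1104.5439.

\bibitem{Si} B.\ Simon, {\it Trace Ideals and Their Applications}, 2nd ed.,
Amer.\ Math.\ Soc., Providence, RI, 2005.

\end{thebibliography}

\end{document}
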